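\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\El}{\textup{El}}
\newcommand{\Del}{\textup{Del}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title[Rigid $G_2$-connections and one Hodge bundle]
{Irregular Hodge numbers of rigid $G_2$-connections from one Hodge bundle}
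\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jakob and Reiter determined the irregular Hodge numbers of four families of
rigid irregular $G_2$-connections. We give a simpler proof of their theorem.
After a double covering, each connection is the Fourier transform of a variation
of Hodge structure of weight one, and all jumping indices follow from
Riemann--Roch for its lowest Hodge bundle. Neither explicit differential
operators nor the Hodge theory of middle convolution is needed.
\end{abstract}

\maketitle

\section{Introduction}

Irregular Hodge theory began with a filtration, indexed by real numbers, that
Deligne \cite{De07} defined on the exponentially twisted de Rham cohomology of a
unitary local system on a curve. Sabbah \cite{Sa10} extended it to variations of
Hodge structure on a punctured affine line. He later attached an irregular Hodge
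filtration, canonical up to a shift, to every irreducible rigid connection whose
formal monodromies have their eigenvalues on the unit circle
\cite[Theorem 0.7]{Sa18}.

The jumps of this filtration are known for hypergeometric connections, by work
of Casta\~no Dom\'inguez and Sevenheck \cite{CDS21} and of Sabbah and Yu
\cite{SY19}, and for Frenkel--Gross connections, by work of Qin, Sevenheck and
Spacek \cite{QSS24}. Jakob \cite{Ja20} classified the rigid irregular
$G_2$-connections whose slopes have numerator one. Four of his families are not
covered by the hypergeometric formula, and Jakob and Reiter \cite{JR20} computed
their irregular Hodge numbers. Theirs is the only earlier proof known to us. It
follows Hodge data through pullbacks and middle convolutions, and identifies the
outcome by calculating with differential operators of order seven. In this
article we show that it is enough to study one vector bundle on $\PP^1$, of rank
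at most two.

\subsection{Results}
Write $\bJ(s)$ for a unipotent Jordan block and $E_s$ for the identity matrix of
size $s$. Let $z$ be the coordinate on $\Gm$ and let $[2]$ be the covering
$z=v^2$. The formal connection $\El(2,c,A)$ at $\infty$ is
$[2]_*(e^{cv}\otimes R)$, where $R$ is regular with monodromy $A$. Let
$a,b\in(1/2,1)$, $\alpha=\exp(-2\pi ia)$, $\beta=\exp(-2\pi ib)$ and
$t\in\CC^\times$. We study the irreducible rigid connections on $\Gm$ of
\cite[Theorem 1.1]{Ja20}, of rank $7$ and with differential Galois group $G_2$,
that have the following local data.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccc}
 & 0 & \infty\\ \hline
\calE_1 & (\bJ(3),\bJ(3),1)
 & \El(2,1,(\alpha,\alpha^{-1}))\oplus\El(2,2,1)\oplus(-1)\\
\calE_2 & (-\bJ(2),-\bJ(2),E_3)
 & \El(2,1,(\alpha,\alpha^{-1}))\oplus\El(2,2,1)\oplus(-1)\\
\calE_3 & (-\beta E_2,-\beta^{-1}E_2,E_3)
 & \El(2,1,(\alpha,\alpha^{-1}))\oplus\El(2,2,1)\oplus(-1)\\
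\calE_4 & (\bJ(3),\bJ(2),\bJ(2))
 & \El(2,1,1)\oplus\El(2,t,1)\oplus\El(2,t+1,1)\oplus(-1)
\end{array}
\]
Irreducibility of $\calE_4$ forces $0,1,t^2,(t+1)^2$ to be distinct: the index
of rigidity would be $6$ for $t=1,-2,-1/2$ and $12$ for $t=-1$. We will see that
irreducibility of $\calE_3$ forces $a\neq b$.

We list each jump $\gamma$ of the decreasing irregular Hodge filtration with
multiplicity $\dim\gr^\gamma_{F_{\textup{irr}}}(\calE_i|_{z=1})$.

\begin{theorem}[Jakob--Reiter]\label{thm:main}
Up to a global shift, the jumps are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccccc}
\calE_1,\ \calE_2,\ \calE_4 & 0&0&1&1&1&2&2\\
\calE_3,\ b<a & 2b-1&2b-1&1&1&1&3-2b&3-2b\\
\calE_3,\ b>a & 0&2b-1&2-2b&1&2b&3-2b&2
\end{array}
\]
\end{theorem}

Adding $1/2$ to the first row and $1$ to the other two gives the five tables of
\cite[Theorem 1.2]{JR20}. The value $b=3/4$, which has its own tables there,
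needs no separate treatment here.

\subsection{Strategy}
We keep the plan of pulling back by $[2]$ and applying the Fourier transform. It
goes back to Katz \cite[Section 6.2]{Ka90} and was used in \cite{SY19} and
\cite{JR20}. The resulting local systems, of rank two or four, are those found
in \cite{JR20}. The idea of exploiting their self-duality, their transvection at
$0$ and the vanishing of their parabolic cohomology is also taken from there.
We use no result of \cite{JR20}, and we shorten the argument in three places.

First, the Hodge-theoretic stationary phase formula of \cite{SY19} excludes the
eigenvalue $1$ at infinity. For this reason \cite{JR20} passes, by a middle
convolution, to local systems of rank seven. (Qin and Zhang \cite{QZ26} have
since given a version without this restriction for exponential mixed Hodge
structures.) We work with Deligne's filtration itself. In weight one it is
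determined by the lowest Hodge bundle, whatever the monodromy is
(Lemma \ref{lem:jumps}).

Second, in Section \ref{s:hodge} we find this bundle and its weights from the
local monodromy alone, without constructing the local system. The alternative
$b<a$ or $b>a$ comes out of two inequalities.

Third, in Section \ref{s:fourier} we define the local system by transforming
$\calE_i$. Thus there is no isomorphism to verify, and only local monodromies
have to be computed.

\subsection{Notations and preliminary results}
We write $j$ for any open inclusion, and we do not distinguish between a regular
connection and its local system. If $V$ is irreducible and non-trivial, with
local monodromies $T_s$, the Euler--Poincar\'e formula gives
\begin{align}
\dim H^1(\PP^1,j_*V)&=\textstyle\sum_{s}\rk(T_s-1)-2\rk V,\label{eq:EP}\\
\dim H^1(\Aff^1,j_*V)&=\textstyle\sum_{s\neq\infty}\rk(T_s-1)-\rk V.\label{eq:EPaff}
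\end{align}

\subsubsection{The lowest Hodge bundle}
A \emph{variation} is a polarizable variation of complex Hodge structure
$(V,F^\bullet,\nabla)$ on a punctured $\PP^1$, normalized by $V=F^0V\neq F^1V$.
At a puncture, $V^\lambda$ and $V^{>\lambda}$ are the Deligne lattices with
residue eigenvalues in $[\lambda,\lambda+1)$ and $(\lambda,\lambda+1]$. The
\emph{order} of a section is the largest $\lambda$ for which it lies in
$V^\lambda$. We put $F^pV^\lambda=j_*F^pV\cap V^\lambda$ and
$\psi_\lambda V=V^\lambda/V^{>\lambda}$, and write $N$ for the nilpotent part of
the residue on $\psi_\lambda V$.

The \emph{lowest Hodge bundle} is the vector bundle $Q(V)=V^0/F^1V^0$ on
$\PP^1$. Using $V^\lambda$ instead of $V^0$ at $\infty$, and only there, gives a
bundle $Q^\lambda(V)$. At each puncture the Deligne lattices filter the fibre of
$Q(V)$. The jumps $w_k\in[0,1)$ of this filtration, taken with multiplicity, are
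the \emph{weights}. If $(e_k)$ is an adapted local basis and $y$ is a local
coordinate, the image of $V^\lambda$ has the basis
$y^{\lceil\lambda-w_k\rceil}e_k$. Deligne lattices are compatible with tensor
products and coverings. So the same description holds for $V\otimes V$, with
$e_k\otimes e_l$ and $w_k+w_l$, and on a ramified double covering, with $e_k$
and $2w_k$.

We use the following classical facts. For (H3) and (H4) in the case of complex
variations, see \cite[Section 2]{DS13} and \cite[Chapter 6]{SS}.
\begin{enumerate}
\item[(H1)] An irreducible rigid local system whose local eigenvalues have
absolute value one underlies a unique variation \cite[Corollary 8.1]{Si90},
\cite[Proposition 1.13]{De87}.
\item[(H2)] If $V$ is irreducible of rank $>1$, the degree of a line subbundle
of $Q(V)$ plus the sum of its induced weights is negative. This is a case of the
stability of the parabolic Higgs bundle $\gr_FV$ \cite{Si90}, since the Higgs
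field kills $Q(V)$.
\item[(H3)] On $\psi_\lambda V$ one has $NF^p=F^{p-1}\cap\im N$ \cite{Sc73}.
\item[(H4)] The cohomology $H^*(\PP^1,j_*V)$ is computed by the filtered complex
$K=K(V)$ with
\[
F^pK=\bigl[F^pV^0\xrightarrow{\ \nabla\ }
\Omega^1\otimes F^{p-1}V^{>-1}+\nabla F^pV^0\bigr],
\]
and its spectral sequence degenerates at the first page \cite{Zu79}.
\end{enumerate}
By (H3), $F^pK^1$ consists of all sections of $K^1$ that lie generically in
$\Omega^1\otimes F^{p-1}V$. Hence $\gr^p_FK$ is a map of vector bundles
extending the Higgs field, and $\gr_F^0K$ is $Q(V)$ placed in degree zero.

\subsubsection{Deligne's filtration}\label{ss:deligne}
Let $V$ be a variation on an open subset of the affine line with coordinate $x$,
and let $M$ be its minimal extension to $\Aff^1$. The Fourier transform of $M$
is the same space with the operators $v=\partial_x$ and $\partial_v=-x$. Its
fibre $H=M/(\partial_x-1)M$ at $v=1$ is the first de Rham cohomology of
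$M(*\infty)$ for the connection $\nabla'=\nabla-dx$. The other cohomology groups
vanish.

For $0<\lambda\le1$ let $L_\lambda$ be the lattice that equals $V^{>-1}$ at
finite points and $V^{\lambda-2}$ at $\infty$. For $p\in\ZZ$ and
$\gamma=\lambda+p-1$ put, in a local coordinate $y$,
\begin{equation}\label{eq:Del}
F^\gamma_\Del=\sum_{k\ge0}(\nabla'_{\partial_y})^kF^{p+k}L_\lambda,
\qquad
C^\gamma=\bigl[F^\gamma_\Del\xrightarrow{\ \nabla'\ }
\Omega^1\otimes F^{\gamma-1}_\Del\bigr].
\end{equation}
By \cite[Section 6]{Sa10}, the hypercohomology of $C^\gamma$ on $\PP^1$ injects
into the de Rham cohomology in every degree. \emph{Deligne's filtration} is the
exhaustive filtration $F^\gamma H=\HH^1(C^\gamma)$.

If the Fourier transform of $M$ is the irreducible module
$j_{!*}[2]^*\calE_i$, then Deligne's filtration is, up to a shift, the irregular
Hodge filtration of $\calE_i|_{z=1}=H$. Indeed, it is the filtration of the
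irregular Hodge structure that the Fourier transform inherits from $V$
(\cite[Section 6]{Sa10}, \cite[Proposition 2.61]{Sa18}). On an irreducible
module such a structure is unique up to a shift, and the filtration commutes
with smooth pullback \cite[Remark 0.6(4), Theorem 0.3]{Sa18}. This is the
reduction of \cite[Section 6]{SY19}, on which \cite{JR20} also relies.

\medskip
We call $V$ \emph{self-dual of weight one} if $F^2V=0$ and there is a flat
perfect bilinear pairing on $V$ with $(F^1V)^\perp=F^1V$. The complex used in
the next proof is a variant of Kontsevich's complex \cite{ESY17}. For unitary
coefficients, compatibility with duality is already in \cite{De07}.

\begin{lemma}\label{lem:jumps}
Let $V$ be self-dual of weight one. Then the jumps of $F^\bullet H$ lie in
$[0,2]$ and are symmetric about $1$. For $0<\lambda\le1$, the number of jumps
smaller than $\lambda$ is $-\chi(\PP^1,Q^\lambda(V))$.
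\end{lemma}

\begin{proof}
Let $K_\lambda$ be the filtered complex with differential $\nabla'$ that has the
same terms as $K(V)$ on $\Aff^1$ and is given near $\infty$ by
\[
F^pK_\lambda=\bigl[F^pV^\lambda\to\Omega^1\otimes F^{p-1}V^{\lambda-2}\bigr].
\]
We claim that the quotient $C^{\lambda+p-1}/F^pK_\lambda$ is acyclic. Its
differential is surjective by \eqref{eq:Del}. It is injective because
$\nabla'm\in K^1_\lambda$ implies $m\in K^0_\lambda$. Indeed, at a finite point
$K^1_\lambda\subset\Omega^1\otimes V^{-1}$, and $\nabla'_{\partial_y}$ lowers a
negative order by exactly $1$. At $\infty$, where $y=1/x$, the operator
$\nabla'_{\partial_y}=\nabla_{\partial_y}+y^{-2}$ lowers every order by exactly
$2$.

So the only hypercohomology of $F^pK_\lambda$ is $\HH^1=F^{\lambda+p-1}H$. Since
$F^pK_\lambda$ equals $K_\lambda$ for $p\le0$ and vanishes for $p\ge3$, the
jumps lie in $[0,2]$. Moreover $K_\lambda/F^1K_\lambda=Q^\lambda(V)$ and
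$F^2K_\lambda=\Omega^1\otimes F^1L_\lambda[-1]$. Hence $H^0(Q^\lambda(V))=0$ and
\[
H/F^\lambda H=H^1(Q^\lambda(V)),\qquad
F^{\lambda+1}H=H^0(\Omega^1\otimes F^1L_\lambda).
\]
This proves the last assertion. The lattice dual to $V^\lambda$ is
$V^{>-\lambda-1}$, so the bundle dual to $Q^\lambda(V)$ is
$F^1L_{1-\lambda+\varepsilon}$ for small $\varepsilon>0$. Serre duality now
gives $\dim H/F^\lambda H=\dim F^{2-\lambda+\varepsilon}H$, which is the
symmetry.
\end{proof}

\section{Hodge data in rank two and four}\label{s:hodge}

In this section $\calP$ is an irreducible local system of one of the following
types, and $2g$ is its rank. The letter $U$ stands for a transvection, that is,
$\bJ(2)$ in rank two and $(\bJ(2),1,1)$ in rank four.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{cclc}
 & 2g & \text{finite singularities} & \infty\\ \hline
\calP_1 & 4 & U\text{ at }0,4;\quad(\alpha,\alpha^{-1},1,1)\text{ at }1
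 & (-\bJ(2),-\bJ(2))\\
\calP_2 & 2 & U\text{ at }0,4;\quad(\alpha,\alpha^{-1})\text{ at }1
 & E_2\\
\calP_3 & 4 & U\text{ at }0,4;\quad(\alpha,\alpha^{-1},1,1)\text{ at }1
 & (\beta E_2,\beta^{-1}E_2)\\
\calP_4 & 4 & U\text{ at }0,1,t^2,(t+1)^2
 & (-\bJ(2),-1,-1)
\end{array}
\end{equation}
In every row $\sum_{s\neq\infty}\rk(T_s-1)=4$.

\begin{prop}\label{prop:bundle}
The local system $\calP$ is rigid and underlies a self-dual variation of weight
one. Moreover $Q(\calP)\cong\calO(-1)^g$.
\end{prop}

\begin{proof}
The dimensions of the local centralizers add up to $34$, $10$, $34$ and $50$
respectively. In each case this equals $(r-2)(2g)^2+2$, where $r$ is the number
of singular points. So $H^1(\PP^1,j_*(\calP\otimes\calP^\vee))=0$ and $\calP$ is
rigid \cite[Theorem 1.1.2]{Ka96}. It is therefore isomorphic to its dual, which
has the same local monodromy, and it underlies a variation by (H1).

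Let $n$ be maximal with $F^n\neq0$. The uniqueness in (H1) gives
$(F^p)^\perp=F^{n+1-p}$. By irreducibility the Higgs field
$\gr_F^p\to\Omega^1\otimes\gr_F^{p-1}$ is non-zero for $1\le p\le n$, so $n<2g$.
At $0$ the monodromy is unipotent and $N$ has rank one. By (H3), exactly one of
the induced maps $N\colon\gr^p_F\psi_0\to\gr_F^{p-1}\psi_0$ is non-zero. The
maps for $p$ and $n+1-p$ are transposes of each other up to sign, so $n$ is odd.

Suppose that $n=3$, so that $2g=4$ and all four Hodge numbers are $1$. By
\eqref{eq:table}, $T_\infty$ has an eigenvalue $\mu\neq1$ whose eigenspace has
dimension at least $2$. Choose a non-singular point $s$. Let $\calL$ be the
unitary local system of rank one on $\Aff^1\setminus\{s\}$ with monodromy $\mu$
at $s$ and $\mu^{-1}$ at $\infty$. By \eqref{eq:EP},
\[
\dim H^1(\PP^1,j_*(\calP\otimes\calL))\le4+4+2-8=2.
\]
For $p=1,2,3$ the complex $\gr^p_FK(\calP\otimes\calL)$ is a non-zero map of
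line bundles. It is not surjective at $s$: the target allows a simple pole
there because $\mu\ne1$, whereas the Higgs field has none. Each of the three
complexes thus has $\HH^1\neq0$, which contradicts (H4). Hence $n=1$.

Finally, $j_*\calP$ has no cohomology on $\PP^1$, by irreducibility and
\eqref{eq:EP}. By (H4) neither has the bundle $Q(\calP)$, so it is a sum of $g$
copies of $\calO(-1)$.
\end{proof}

\begin{prop}\label{prop:weights}
The weights of $Q(\calP)$ at $\infty$ are $(1/2,1/2)$ for $\calP_1$ and
$\calP_4$, and $0$ for $\calP_2$. For $\calP_3$ one has $a\neq b$, and the
weights are $(b,b)$ if $b<a$ and $(1-b,b)$ if $b>a$.
\end{prop}

\begin{proof}
Except for $\calP_3$, the monodromy $T_\infty$ has a single eigenvalue, which
determines the weights. Let $\calP=\calP_3$. The weights $w_1\le w_2$ at
$\infty$ lie in $\{1-b,b\}$, and those at $0$ and $4$ vanish. At the point $1$
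the pairing is perfect on each of the planes $\psi_0$ and
$\psi_a\oplus\psi_{1-a}$. As $F^1$ is isotropic of total dimension two, it
induces a line in each plane. So the weights at $1$ are $0$ and some
$c\in\{1-a,a\}$.

The bundle $Q(\calP)\cong\calO(-1)^2$ has a subbundle $\calO(-1)$ through any
given line in a fibre. Take the one through the line of weight $c$ at $1$. Its
weight at $\infty$ is at least $w_1$, so (H2) gives
\begin{equation}\label{eq:stable}
c+w_1<1.
\end{equation}
By rigidity and self-duality $H^1(\PP^1,j_*(\calP\otimes\calP))=0$, so
$H^1(Q(\calP\otimes\calP))=0$ by (H4). Comparing $Q(\calP\otimes\calP)$ with its
subsheaf $Q(\calP)\otimes Q(\calP)\cong\calO(-2)^4$, we obtain
\begin{equation}\label{eq:rigid}
0\le\chi(Q(\calP\otimes\calP))
=-4+\lfloor2c\rfloor+\sum_{k,l=1}^2\lfloor w_k+w_l\rfloor.
\end{equation}
For $(w_1,w_2)=(1-b,1-b)$ the last sum is $0$, which is impossible. For
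$(1-b,b)$ it is $3$, so \eqref{eq:rigid} gives $c=a$, and \eqref{eq:stable}
reads $a<b$. For $(b,b)$ the inequality \eqref{eq:stable} forces $c=1-a$ and
then reads $b<a$.
\end{proof}

\section{Fourier transform}\label{s:fourier}

We need the classical stationary phase formula, which involves no Hodge theory
\cite{Ma91,Sa08}. Let $M$ be a holonomic
$\CC[v]\langle\partial_v\rangle$-module whose only singularity on $\Aff^1$ is a
regular one at $0$. Suppose that its formal type at $\infty$ is
$\bigoplus_ce^{cv}\otimes R_c$ with all $R_c$ regular. Then $M$ is regular as a
$\CC[x]\langle\partial_x\rangle$-module, also at $\infty$. Its generic rank is
the dimension of the space of vanishing cycles at $v=0$. For every $c\in\CC$,
its vanishing cycles at $x=-c$, with their monodromy, are given by $R_c$.

Recall also that a minimal extension with local monodromy $T$ has the vanishing
cycles $\im(T-1)$. All our data are invariant under $c\mapsto-c$ and under
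inversion of monodromies, so these conventions do not affect the result.

\begin{prop}\label{prop:fourier}
For $i=1,\dots,4$ there is an irreducible local system $\calP$ of type $\calP_i$
such that $j_{!*}[2]^*\calE_i$ is the Fourier transform of the minimal extension
of $[2]^*\calP$.
\end{prop}

\begin{proof}
Let $\calE=\calE_i$, let $T$ be its monodromy at $0$, and put
$M=j_{!*}[2]^*\calE$. Since $G_2$ is connected, $[2]^*\calE$ is irreducible and
$M$ is simple. By stationary phase, on the $x$-line $M$ is the minimal extension
of an irreducible regular connection $V$ of rank $\rk(T^2-1)$. This rank is $2$
for $i=2$ and $4$ otherwise.

The decomposition $[2]^*\calE=\calE\oplus v\calE$ induces a decomposition
$M=M_+\oplus M_-$ into even and odd parts. The operators $v=\partial_x$ and
$\partial_v=-x$ are odd. Hence $V=[2]^*\calP$, where the even part $\calP$ of
$V$ is an irreducible regular connection in the variable $u=x^2$. The pullback
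of $\El(2,c,A)$ is $(e^{cv}\oplus e^{-cv})\otimes R$, so the local monodromies
$T_s$ of $\calP$ for $s\neq0,\infty$ are those in \eqref{eq:table}. The summand
$(-1)$ pulls back to $(1)$, so $T_0^2$ is a transvection.

To find $T_0$ and $T_\infty$, we filter $M$ by its intersections $M^\lambda$
with the Deligne lattices of $[2]^*\calE$ at $v=0$. These are finite
$\CC[v]$-modules. As $M$ is a minimal extension, we have
$M=\CC[\partial_v]M^{>-1}$, and $M^\lambda/M^{>\lambda}$ equals
\[
\psi_\lambda([2]^*\calE)=\psi_{\lambda/2}\calE\oplus v\,\psi_{(\lambda-1)/2}\calE
\]
unless $\lambda$ is a negative integer. In that case it is the image of $N$ on
this space.

\emph{The point $0$.} The space $H^1(\Aff^1,j_*\calP)$ is the even part of
$M\,dx/\nabla M$, that is, $M_-/vM_+$. By the description above, $M/vM$ is the
cokernel of $N$ on $\psi_0([2]^*\calE)$. Its odd part has dimension
$\dim\ker(T+1)$. So \eqref{eq:EPaff} gives
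\[
\sum_{s\neq\infty}\rk(T_s-1)=\rk(T^2-1)+\dim\ker(T+1)=\rk(T-1)=4.
\]
The points $s\neq0$ contribute $3$, whence $\rk(T_0-1)=1$. Since $T_0^2$ is not
semisimple, $T_0$ is a transvection.

\emph{The point $\infty$.} Put $W=M^{-2}_+/M^0_+$. The eigenvalues of
$z\partial_z$ on $W$ lie in $[-1,0)$. By the description above, $W$ with the
operator $\exp(-2\pi i\,z\partial_z)$ is isomorphic to $\im(T^2-1)$ with the
operator $T$.

Let $\Lambda\subset\CC(u)\otimes\calP$ be the module generated by $M_+^{-2}$
over the local ring at $u=\infty$. It has full rank because
$M_+=\CC[u]M_+^{-2}$. It is finitely generated because $M_+^{-2}$ is finite over
$\CC[z]$ and $z=\partial_x^2$ preserves the Deligne lattices of $\calP$ at
$\infty$. As $uM^0_+=\partial_v^2M_+^0\subset M_+^{-2}$, we get a surjection
$W\to\Lambda/u^{-1}\Lambda$. Both spaces have dimension $\rk\calP$, so it is
bijective. The identity
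\[
-u\partial_u=z\partial_z+\tfrac12
\]
shows that $\Lambda$ is a logarithmic lattice whose residue is the operator
$z\partial_z+1/2$ on $W$. No two of its eigenvalues differ by a non-zero
integer. So $T_\infty$ is conjugate to the restriction of $-T$ to
$\im(T^2-1)$, which gives the last column of \eqref{eq:table}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\calP$ from Proposition \ref{prop:fourier}. By Proposition
\ref{prop:bundle}, $V=[2]^*\calP$ is a self-dual variation of weight one. By
\S\ref{ss:deligne}, it suffices to find the jumps of Deligne's filtration for
$V$.

Since $T_0$ is unipotent, $Q^\lambda(V)$ agrees on $\Aff^1$ with
$[2]^*Q(\calP)\cong\calO(-2)^g$. At $\infty$ it has the basis
$y^{\lceil\lambda-2w_k\rceil}e_k$, where $y=1/x$ and $(e_k)$ is an adapted basis
of $Q(\calP)$ with weights $w_k$. By Lemma \ref{lem:jumps} and Riemann--Roch,
for $0<\lambda\le1$ the number of jumps smaller than $\lambda$ is
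\[
-\chi(Q^\lambda(V))=\sum_{k=1}^g\lceil\lambda+1-2w_k\rceil.
\]
Thus a weight $w\ge1/2$ contributes the jump $2w-1$ to the interval $[0,1)$, and
a weight $w<1/2$ contributes the two jumps $0$ and $2w$. Proposition
\ref{prop:weights} now gives the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lcc}
 & \text{weights at }\infty & \text{jumps in }[0,1)\\ \hline
\calE_1,\ \calE_4 & 1/2,\ 1/2 & 0,\ 0\\
\calE_2 & 0 & 0,\ 0\\
\calE_3,\ b<a & b,\ b & 2b-1,\ 2b-1\\
\calE_3,\ b>a & 1-b,\ b & 0,\ 2-2b,\ 2b-1
\end{array}
\]
By Lemma \ref{lem:jumps}, the jumps greater than $1$ are the images of these
under $\gamma\mapsto2-\gamma$, and the rest of the seven jumps are equal to $1$.
\end{proof}

\end{document}
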